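\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Dal}{\mathrm{D}_t^\alpha}
\allowdisplaybreaks

\title[Planar flows with hereditary viscosity]{Navier--Stokes equations with hereditary viscosity in two dimensions: global regularity for large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In models of fluids with memory, the viscous term of the Navier--Stokes equations is replaced by a time convolution with a relaxation kernel. The vorticity then loses its maximum principle, and even in two dimensions regular solutions have been available only for short times or under smallness conditions. We prove that, in the plane and on the torus, arbitrarily large $H^3$ data give rise to a unique global regular solution whenever the kernel is completely monotone and grows at the origin at least like $|\log t|^{1/2}$. This includes all locally integrable singular power laws, and the fractional Maxwell--Cattaneo law of any order in $(0,1)$ with any relaxation time. For bounded kernels, and in particular for the quasilinear hyperbolic Navier--Stokes equations, we obtain global weak solutions of finite enstrophy. We also estimate the distance to the Newtonian flow for small relaxation times. The proofs combine a testing procedure from nonlinear acoustics with a frequency weight built from the kernel.
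\end{abstract}
\maketitle

\section{Introduction}

The stress in a polymer melt or a gel depends on the history of the motion. Such materials often relax on a wide range of time scales, and their response is then described by a memory kernel that is singular at the origin; see~\cite{RHN}. These kernels lie between elastic and Newtonian behavior, and it is a classical question how much of the regularizing effect of viscosity they retain.

We study this question for the Navier--Stokes equations with hereditary viscosity,
\begin{equation}\label{eq:intro}
u_t+(u\cdot\nabla)u+\nabla p=\int_0^t G(t-s)\Delta u(s)\dd s+f,\qquad \Div u=0,
\end{equation}
in two space dimensions. The kernel $G$ is a locally integrable function, so there is no instantaneous viscosity. The analysis of \eqref{eq:intro} goes back to Barbu and Sritharan~\cite{BS}, who proved local solvability. An $L^q$ theory for power-law and related kernels is developed in~\cite{ASV,AS}, and the recent work~\cite{A} treats norm inflation in supercritical spaces and well-posedness in critical ones. Global results for large data are known when the memory is accompanied by a Newtonian viscosity or by a Voigt regularization; see, for example,~\cite{GGP,DGPT}.

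Smooth planar solutions of the Euler equations ($G=0$) and of the Navier--Stokes equations ($G=\nu\delta_0$) stay smooth for all times. It is natural to ask if this is also true of \eqref{eq:intro}. As far as we know, the question has not been answered for any nonzero kernel: the available results on regular solutions are local in time, or need small data or a small relaxation time.

The goal of this work is to answer it for singular kernels. We prove that solutions with arbitrarily large data are globally regular if $G$ is completely monotone and
\begin{equation}\label{eq:dini}
\int_0^{1/2}\frac{G(t)}{t\,|\log t|^{3/2}}\dd t=\infty .
\end{equation}
Every power law $G(t)=t^{-\beta}$ with $0<\beta<1$ qualifies, and so does a singularity as weak as $|\log t|^{1/2}$.

Neither of the two classical arguments applies here. The vorticity equation carries shear waves and has no maximum principle. The energy inequality is supercritical for every power law. In addition, the dissipation is nonlocal in time, so its strength depends on how fast the solution oscillates, and hence on the size of the unknown velocity.

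Our starting point is an idea that Nikoli\'c~\cite{N} used for the fractional Jordan--Moore--Gibson--Thompson equations of nonlinear acoustics. In that work, all relaxation terms are collected into one memory operator acting on the wave operator $y=u_{tt}-c^2\Delta u$, and $y$ is taken as the test function. Only the coercivity of the kernel is then needed. Flows with a fractional Maxwell--Cattaneo law have the same structure, with the Euler operator in place of the wave operator:
\begin{equation}\label{eq:grouped}
\tau^\alpha\Dal y+y-\nu\Delta u=0,\qquad y=u_t+(u\cdot\nabla)u+\nabla p .
\end{equation}
The test function $y$ is now nonlinear. In two dimensions, the integral of $-\Delta u\cdot y$ is nevertheless an exact time derivative, and the test gives an $H^1$ bound with no smallness condition. To pass from $H^1$ to $H^3$, we insert into this test a Fourier weight that grows as fast as the dissipation allows. The principle that a divergent sum of small losses over dyadic scales stops a cascade was proposed by Tao~\cite{T} and proved by Barbato, Morandin, and Romito~\cite{BMR} for hyperdissipative equations. There the dissipation is a given Fourier multiplier. Here an effective damping rate must first be extracted from the memory term, in the presence of a drift that is not known to be bounded.

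For $\alpha=1$, \eqref{eq:grouped} is the quasilinear hyperbolic Navier--Stokes system. Racke and Saal proved its local well-posedness~\cite{RS1} and global existence for small data~\cite{RS2}. Large planar data are treated in~\cite{CHR,S}, in the regime where $\tau$ is small relative to the data. The kernel is bounded in this case, and we do not settle global regularity for it. We do obtain global weak solutions for all data of finite energy and enstrophy and for all $\tau>0$.

The paper is organized as follows. Section~\ref{sec:models} describes the models, and Section~\ref{sec:prelim} contains the hypotheses on the kernel and their consequences. In Section~\ref{sec:weak} we carry out the basic testing procedure and construct weak solutions. Section~\ref{sec:regular} contains the weighted estimates and our main result, Theorem~\ref{thm:main}. In Section~\ref{sec:limit} we apply it to \eqref{eq:grouped} and pass to the Newtonian limit in Theorem~\ref{thm:limit}.

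\section{Models of incompressible flows with memory}\label{sec:models}

The velocity $u$, pressure $p$, and extra stress $\boldsymbol S$ of an incompressible fluid of unit density satisfy
\[
u_t+(u\cdot\nabla)u+\nabla p=\Div\boldsymbol S,\qquad \Div u=0 .
\]
Newton's law reads $\boldsymbol S=2\nu\boldsymbol\varepsilon(u)$, where $\boldsymbol\varepsilon(u)$ is the symmetric gradient and $\nu>0$. A delayed response with relaxation time $\tau>0$ is modeled by
\begin{equation}\label{eq:MC}
\boldsymbol S+\tau^\alpha\Dal\boldsymbol S=2\nu\boldsymbol\varepsilon(u),\qquad \boldsymbol S(0)=\boldsymbol S_0,\qquad 0<\alpha\le1 .
\end{equation}
Here $\Dal$ is the Caputo derivative and $\mathrm D_t^1=\partial_t$. Taking the divergence of \eqref{eq:MC} gives \eqref{eq:grouped}.

Let $*$ denote convolution over $(0,t)$, and let $E_\alpha$ be the Mittag-Leffler function. The solution of \eqref{eq:MC} is $\boldsymbol S=\rho_\tau\boldsymbol S_0+2G_\tau*\boldsymbol\varepsilon(u)$, where
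\begin{equation}\label{eq:Gtau}
\rho_\tau(t)=E_\alpha\big(-(t/\tau)^\alpha\big),\qquad G_\tau=-\nu\rho_\tau' ;
\end{equation}
see~\cite{Pod}. The Laplace transforms of these functions are
\begin{equation}\label{eq:laplace}
\int_0^\infty e^{-\sigma t}\rho_\tau\dd t=\frac{\tau^\alpha\sigma^{\alpha-1}}{1+(\tau\sigma)^\alpha},\qquad
\int_0^\infty e^{-\sigma t}G_\tau\dd t=\frac{\nu}{1+(\tau\sigma)^\alpha}.
\end{equation}
The function $\rho_\tau$ is completely monotone with $\rho_\tau(0)=1$, as a consequence of~\cite{Pol}. Hence $G_\tau$ is completely monotone and integrable. Replacing $G_\tau$ by a general relaxation kernel $G$ leads to \eqref{eq:intro}, where $f$ collects the body forces and the stress inherited from negative times. As in~\cite{BS,RS1}, the stress law is linear and contains no convected derivatives.

\medskip
\noindent\textbf{Flow models under consideration.}
Let $\mathbb P$ be the Leray projector, and set $B(u,v)=\mathbb P((u\cdot\nabla)v)$ and $B(u)=B(u,u)$. We work with the problem
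\begin{equation}\label{eq:main}
u_t+B(u)=G*\Delta u+f,\qquad u(0)=u_0,
\end{equation}
for divergence-free $u_0$ and $f$. By a solution of the Maxwell--Cattaneo problem
\begin{equation}\label{eq:MCproblem}
\tau^\alpha\Dal y+y=\nu\Delta u,\qquad y=u_t+B(u),\qquad (u,y)|_{t=0}=(u_0,y_0),
\end{equation}
we mean a solution of its integrated form, which is \eqref{eq:main} with $G=G_\tau$ and $f=\rho_\tau y_0$. Here $y_0=\mathbb P\Div\boldsymbol S_0$.

\section{Preliminaries and hypotheses on the relaxation kernel}\label{sec:prelim}

The domain $\Omega$ is either $\R^2$ or $(\R/2\pi\mathbb Z)^2$. In the periodic case, integrals over frequencies are sums over $\mathbb Z^2$.

\medskip
\noindent\emph{Notation.}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$, and $\|v\|_{H^s}=\|(1-\Delta)^{s/2}v\|$. The space of real divergence-free fields in $H^s$ is $V^s$. We abbreviate $L^p(0,T;X)$ to $L^p(X)$. The symbol $\lesssim$ always hides an \emph{absolute} constant, which in particular does not depend on the kernel, the data, or the time. For $u\in V^1$, the vorticity $\omega=\curl u$ satisfies $|\hat\omega(\xi)|=|\xi||\hat u(\xi)|$.

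We use Gr\"onwall's inequality in the following form. Let $\phi\ge0$ be continuous, let $A\ge0$, and let $k,g\ge0$ be integrable. Then
\begin{equation}\label{eq:gronwall}
\phi^2+A\le\phi_0^2+2\int_0^t(k\phi^2+g\phi)\dd s\ \text{ on }[0,T]
\quad\Longrightarrow\quad
\sqrt{\phi^2+A}\le(\phi_0+\|g\|_{L^1})\,e^{\|k\|_{L^1}} .
\end{equation}

\medskip
\noindent\emph{Hypotheses on the kernel.}
The first hypothesis is always in force. The second is used only where we say so.
\begin{enumerate}[label=$(\mathcal A_{\arabic*})$]
\item\label{A1} The kernel is completely monotone and locally integrable on $[0,\infty)$. That is, there is a nonnegative measure $\mu$ on $[0,\infty)$ such that
\[
G(t)=\int e^{-rt}\dd\mu(r),\qquad \int\frac{\dd\mu(r)}{1+r}<\infty .
\]
\item\label{A2} The integral in \eqref{eq:dini} diverges.
\end{enumerate}
Both hypotheses hold for $t^{-\beta}e^{-\epsilon t}$ with $0<\beta<1$ and $\epsilon\ge0$, and for the Rouse kernel $\sum_{k\ge1}e^{-k^2t}$. They hold for $G_\tau$ with $\alpha<1$, which behaves like a multiple of $t^{\alpha-1}$ near zero. For $\theta>0$, the kernel
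\[
G(t)=\int_e^\infty e^{-rt}\,(\log r)^{\theta-1}\,\frac{\mathrm dr}{r}
\]
is comparable to $|\log t|^\theta$ near zero, and it satisfies \ref{A2} exactly when $\theta\ge1/2$.

For $\sigma,b>0$, define
\begin{gather*}
M(\sigma)=\sigma\int_0^\infty e^{-\sigma t}G(t)\dd t=\int\frac{\sigma}{r+\sigma}\dd\mu(r),\\
L(\sigma)=\sigma M'(\sigma)=\int\frac{r\sigma}{(r+\sigma)^2}\dd\mu(r),\qquad
\Phi_b(\sigma)=\frac{\sigma L(\sigma)}{b+M(\sigma)} .
\end{gather*}
The function $M$ is nondecreasing and concave, and $0\le L\le M$. Up to a factor of two, $L$ is the loss modulus of the material. Regularity will be governed by the numbers
\begin{equation}\label{eq:gamma}
\gamma_j=2^{-j}\Phi_{j+1}(\sigma_j)=\frac{\sqrt{j+1}\;L(\sigma_j)}{j+1+M(\sigma_j)},\qquad \sigma_j=2^j\sqrt{j+1},\qquad j\ge0 .
\end{equation}

\begin{lemma}\label{lem:moduli}
For every $b>0$, the function $\Phi_b(\sigma)$ is nondecreasing in $\sigma$, and $\sigma^{-2}\Phi_b(\sigma)$ is nonincreasing. If \ref{A2} holds, then $\sum_j\gamma_j=\infty$.
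\end{lemma}

\begin{proof}
The function $g(x)=b+M(1/x)=b+\int(1+rx)^{-1}\dd\mu(r)$ is log-convex on $(0,\infty)$, since it is a positive superposition of log-convex functions. Therefore $\Phi_b(1/x)=-g'(x)/g(x)$ is nonincreasing in $x$. The second claim follows from $\sigma^{-2}\Phi_b=M'/(b+M)$.

Suppose now that $\sum_j\gamma_j<\infty$. Set
\[
M_j=M(\sigma_j),\qquad m_j=\frac{M_j}{\sqrt{j+1}},\qquad \delta_j=\frac{M_{j+1}-M_j}{\sqrt{j+1}}\ge0 .
\]
Since $\sigma_{j+1}\le3\sigma_j$ and $M$ is concave, we have $M_{j+1}-M_j\le2L(\sigma_j)$. Hence
\[
\delta_j\le2\gamma_j(1+m_j),\qquad 1+m_{j+1}\le1+m_j+\delta_j\le(1+2\gamma_j)(1+m_j).
\]
Thus $(m_j)$ is bounded and $\sum_j\delta_j<\infty$. From $e^{-rt}\le(1+rt)^{-1}$ we get $G(t)\le M(1/t)\le M_{j+1}$ for $2^{-j-1}\le t\le2^{-j}$. Writing $M_{j+1}$ as a telescoping sum and exchanging the order of summation, we find
\[
\int_0^{1/2}\frac{G(t)}{t|\log t|^{3/2}}\dd t\lesssim\sum_{j\ge1}\frac{M_{j+1}}{j^{3/2}}\lesssim M_1+\sum_{k\ge1}\delta_k<\infty .
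\]
So \ref{A2} fails.
\end{proof}

\noindent\emph{Coercivity of the memory term.}
Let $H$ be a real Hilbert space, $t>0$, and $v\in L^2(0,t;H)$. For $r\ge0$ we introduce the usual internal variable $z_r=e^{-r\,\cdot}*v$, which solves $z_r'+rz_r=v$ with $z_r(0)=0$. We set
\[
q_r(v)=\int_0^t(z_r,v)_H\dd s,\qquad q_G(v)=\int_0^t(G*v,v)_H\dd s=\int q_r(v)\dd\mu(r).
\]
The dependence on $t$ is not displayed. Testing the equation for $z_r$ with $z_r$ gives
\begin{equation}\label{eq:qr}
q_r(v)=\tfrac12\|z_r(t)\|_H^2+r\int_0^t\|z_r\|_H^2\dd s .
\end{equation}
In particular $q_G\ge0$, which is the classical positivity of completely monotone kernels; see~\cite[Ch.~16]{GLS}. For $H=L^2(\Omega)$ and a Fourier multiplier $m(D)$, Plancherel's theorem yields
\begin{equation}\label{eq:mult}
q_G(m(D)v)=\int|m(\xi)|^2\,q_G(\hat v(\cdot,\xi))\dd\xi .
\end{equation}
Thus $q_G(m(D)v)$ is additive and monotone with respect to $|m|^2$. We need the following quantitative version of positivity.

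\begin{lemma}\label{lem:coercive}
If $\sigma>0$ and $L(\sigma)>0$, then
\[
q_\sigma(v)\le\frac{q_G(v)}{L(\sigma)},\qquad
\int_0^t(G*v,z_\sigma)_H\dd s\le\frac{4M(\sigma)}{\sigma L(\sigma)}\,q_G(v).
\]
\end{lemma}

\begin{proof}
Extend $v$ by zero outside $(0,t)$, and let $\tilde v$ be its Fourier transform in time. For $r>0$,
\[
q_r(v)=\frac1{2\pi}\int_\R\frac{r}{r^2+s^2}\|\tilde v(s)\|_H^2\dd s,\qquad
\frac r{r^2+s^2}\ge\frac{r\sigma}{(r+\sigma)^2}\cdot\frac{\sigma}{\sigma^2+s^2}.
\]
Hence $q_r(v)\ge r\sigma(r+\sigma)^{-2}q_\sigma(v)$, which is also true for $r=0$. Integrating with respect to $\mu$ gives the first bound.

Next, we have $(z_r,z_\sigma)_H'+(r+\sigma)(z_r,z_\sigma)_H=(v,z_r+z_\sigma)_H$. By \eqref{eq:qr},
\[
(r+\sigma)\int_0^t(z_r,z_\sigma)_H\dd s=q_r(v)+q_\sigma(v)-(z_r(t),z_\sigma(t))_H\le2q_r(v)+2q_\sigma(v).
\]
We divide by $r+\sigma$ and integrate with respect to $\mu$ to obtain
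\[
\int_0^t(G*v,z_\sigma)_H\dd s\le\frac2\sigma\,q_G(v)+\frac{2M(\sigma)}\sigma\,q_\sigma(v).
\]
The second bound now follows from the first one and from $L\le M$.
\end{proof}

\section{Uniform estimates with general kernels}\label{sec:weak}

We first describe the testing procedure formally. For a smooth divergence-free field in two dimensions we have $\curl B(u)=u\cdot\nabla\omega$, and so
\begin{equation}\label{eq:cancel}
(-\Delta u,\,u_t+B(u))=(\omega,\,\omega_t+u\cdot\nabla\omega)=\frac12\frac{\mathrm d}{\mathrm dt}\|\omega\|^2 .
\end{equation}
Following~\cite{N}, we test \eqref{eq:MCproblem} with $y$. The result is
\begin{equation}\label{eq:ytest}
\frac\nu2\|\omega(t)\|^2+\int_0^t(\tau^\alpha\Dal y+y,\,y)\dd s=\frac\nu2\|\omega(0)\|^2 ,
\end{equation}
with no nonlinear remainder. If $y_0=0$, then $y=G_\tau*\Delta u$, and the integral in \eqref{eq:ytest} equals $\nu q_{G_\tau}(\Delta u)\ge0$. In this form, the pairing of $y$ with $\Delta u$ makes sense for every kernel.

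To justify the computations, we truncate in frequency. Let
\[
A_0=\{|\xi|\le1\},\qquad A_j=\{2^{j-1}<|\xi|\le2^j\}\quad(j\ge1).
\]
Let $P_j$ be the orthogonal projection onto the frequencies in $A_j$, with $P_j=0$ for $j<0$, and let $P_{\le n}=\sum_{j\le n}P_j$. For $u_0\in V^0$ and $f\in L^1(V^0)$, the problem
\begin{equation}\label{eq:galerkin}
u^n_t+P_{\le n}B(u^n)=G*\Delta u^n+P_{\le n}f,\qquad u^n(0)=P_{\le n}u_0,
\end{equation}
has a unique solution $u^n\in W^{1,1}(0,T;P_{\le n}V^0)$; see Appendix~\ref{app}. Testing it with $u^n$ gives
\begin{equation}\label{eq:energy}
\tfrac12\|u^n(t)\|^2+q_G(\omega^n)=\tfrac12\|u^n(0)\|^2+\int_0^t(f,u^n)\dd s .
\end{equation}
Now let $W$ be a Fourier multiplier with a nonnegative, radial, locally bounded symbol, and put $h^n=\curl P_{\le n}f$. We pair $y^n=u^n_t+P_{\le n}B(u^n)$ with $-W\Delta u^n$ and use \eqref{eq:galerkin}. This gives our basic identity
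\begin{equation}\label{eq:weighted}
\begin{aligned}
&\tfrac12\|W^{1/2}\omega^n(t)\|^2+q_G(W^{1/2}\nabla\omega^n)\\
&\qquad=\tfrac12\|W^{1/2}\omega^n(0)\|^2+\int_0^t(h^n,W\omega^n)\dd s-\int_0^t(u^n\cdot\nabla\omega^n,W\omega^n)\dd s .
\end{aligned}
\end{equation}
For $W=I$ the last term vanishes. Adding \eqref{eq:energy} and using \eqref{eq:gronwall}, we obtain
\begin{equation}\label{eq:H1}
\|u^n(t)\|_{H^1}^2+2q_G(\omega^n)+2q_G(\nabla\omega^n)\le\big(\|u_0\|_{H^1}+\|f\|_{L^1(H^1)}\big)^2 .
\end{equation}

Given $u_0\in V^1$ and $f\in L^1(V^0)$, we call $u\in L^\infty(V^1)\cap C([0,T];V^0)$ a \emph{weak solution} if $u(0)=u_0$ and the equation in \eqref{eq:main} holds in $L^1(0,T;(V^1)')$.

\begin{proposition}[Global weak solutions]\label{prop:weak}
Let \ref{A1} hold, and let $T>0$ and $u_0\in V^1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $f\in L^1(V^1)$, problem \eqref{eq:main} has a weak solution with
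\[
\|u\|_{L^\infty(H^1)}\le\|u_0\|_{H^1}+\|f\|_{L^1(H^1)} .
\]
\item For $\alpha=1$, every $\tau>0$, and every $y_0\in V^0$, problem \eqref{eq:MCproblem} has a weak solution with
\[
\nu\|\nabla u\|_{L^\infty(L^2)}^2\le\nu\|\nabla u_0\|^2+\tau\|y_0\|^2 .
\]
\end{enumerate}
In both cases, $u$ is a weak-$*$ limit in $L^\infty(V^1)$ of a subsequence of $(u^n)$.
\end{proposition}

\begin{proof}
In case (i), the sequence $(u^n)$ is bounded in $L^\infty(V^1)$ by \eqref{eq:H1}. In case (ii), we have $\tau y^n_t+y^n=\nu\Delta u^n$ and $y^n(0)=P_{\le n}y_0$. Testing with $y^n$ and using \eqref{eq:cancel} gives
\[
\tau\|y^n(t)\|^2+\nu\|\nabla u^n(t)\|^2+2\int_0^t\|y^n\|^2\dd s\le\tau\|y_0\|^2+\nu\|\nabla u_0\|^2 .
\]
Together with \eqref{eq:energy}, this again bounds $(u^n)$ in $L^\infty(V^1)$.

Since $H^1\hookrightarrow L^4$ and $G\in L^1(0,T)$, both $B(u^n)$ and $G*\Delta u^n$ are bounded in $L^\infty(H^{-1})$. Hence $\|u^n_t\|_{H^{-1}}\le C+\|f\|$ with $C$ independent of $n$. By interpolation, $(u^n)$ is equicontinuous with values in $L^2$. By the theorems of Rellich and Arzel\`a--Ascoli, a subsequence converges in $C([0,T];L^2_{\mathrm{loc}})$, and weakly-$*$ in $L^\infty(V^1)$, to some $u\in C([0,T];V^0)$. Along it, $u^n\otimes u^n\to u\otimes u$ weakly-$*$ in $L^\infty(L^2)$. We can therefore pass to the limit in \eqref{eq:galerkin}. The bounds follow by weak lower semicontinuity.
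\end{proof}

A weak solution is unique as soon as it is sufficiently regular.

\begin{lemma}[Weak--strong stability]\label{lem:stability}
Let $u$ and $v$ be weak solutions for the same kernel, with data $(u_0,f)$ and $(v_0,g)$. If $\nabla v\in L^1(L^\infty)$, then
\[
\|u-v\|_{L^\infty(L^2)}\le\big(\|u_0-v_0\|+\|f-g\|_{L^1(L^2)}\big)\exp\big(\|\nabla v\|_{L^1(L^\infty)}\big).
\]
\end{lemma}

\begin{proof}
The difference $\bar u=u-v$ satisfies
\[
\bar u_t+B(u,\bar u)+B(\bar u,v)=G*\Delta\bar u+f-g .
\]
We have $\bar u\in L^\infty(V^1)\cap C([0,T];V^0)$ and $\bar u_t\in L^\infty((V^1)')+L^1(V^0)$, so $\bar u$ is an admissible test function. As $(B(u,\bar u),\bar u)=0$, we get
\[
\tfrac12\|\bar u(t)\|^2+q_G(\nabla\bar u)\le\tfrac12\|\bar u(0)\|^2+\int_0^t\big(\|\nabla v\|_{L^\infty}\|\bar u\|^2+\|f-g\|\|\bar u\|\big)\dd s .
\]
The claim follows from $q_G\ge0$ and \eqref{eq:gronwall}.
\end{proof}

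\section{Uniform estimates with singular kernels}\label{sec:regular}

We begin with an outline of the argument. The $H^1$ bound allows the convective term to move enstrophy across the shell $A_j$ at a rate of order $2^j$. It also allows the velocity at lower frequencies to be as large as $\sqrt{j+1}$, so the shell may oscillate in time with frequency $\sigma_j$. We will show that the memory term still damps the shell at the rate $2^j\gamma_j$. The weight in \eqref{eq:weighted} can therefore grow from one shell to the next by a fraction proportional to $\gamma_j$. A growing weight makes the high shells small, which slows the transfer. If $\sum_j\gamma_j$ is large enough, the damping dominates the strain after finitely many shells, and from there on the weight can grow like $|\xi|^4$.

To make this precise, we first estimate the convective term. Let $u\in P_{\le n}V^0$ and $\omega=\curl u$. We set
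\[
X_j=\|P_j\omega\|,\qquad Y_j=\sum_{k\ge j-1}2^{j-k}X_k^2,\qquad S_j=\sum_{k\le j}2^kX_k .
\]
For $j\ge1$, let $\chi_j(\xi)$ be equal to $0$ for $|\xi|\le2^{j-1}$, equal to $1$ for $|\xi|\ge2^j$, and affine in $|\xi|$ in between. The following bounds are of standard Littlewood--Paley type; compare the shell estimates in~\cite{BMR}.

\begin{lemma}\label{lem:convective}
We have
\begin{align}
\|P_j(u\cdot\nabla\omega)\|&\lesssim2^j\big(\|\omega\|+\|P_{\le j+2}u\|_{L^\infty}\big)Y_j^{1/2},&&j\ge0,\label{eq:drift}\\
|(u\cdot\nabla\omega,\chi_j(D)\omega)|&\lesssim S_{j+2}\,Y_j,&&j\ge1.\label{eq:flux}
\end{align}
\end{lemma}

\begin{proof}
We use Bernstein's inequalities
\[
\|P_{\le j}g\|_{L^\infty}\lesssim\|\widehat{P_{\le j}g}\|_{L^1}\lesssim2^j\|g\|,\qquad \|P_{\le j}g\|\lesssim2^j\|g\|_{L^1}.
\]
In particular, $\|\widehat{P_{\le j}\omega}\|_{L^1}\lesssim S_j$. Write $\tilde P_k=P_{k-1}+P_k+P_{k+1}$ and $\tilde X_k=\|\tilde P_k\omega\|$. For $k\ge2$ we have $\|\tilde P_ku\|\lesssim2^{-k}\tilde X_k$.

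Since $u\cdot\nabla\omega=\Div(u\omega)$, the left side of \eqref{eq:drift} is at most $2^j\|P_j(u\omega)\|$. Comparing Fourier supports, we find
\[
P_j(u\omega)=P_j(\tilde P_ju\;P_{\le j-2}\omega)+P_j(P_{\le j+2}u\;\tilde P_j\omega)+\sum_{k\ge j+2}P_j(\tilde P_ku\;P_k\omega),
\]
where the first term is present only for $j\ge2$. Up to absolute constants, the three terms are bounded in $L^2$ by
\[
\|\omega\|\tilde X_j,\qquad \|P_{\le j+2}u\|_{L^\infty}\tilde X_j,\qquad \sum_{k\ge j+2}2^{j-k}\tilde X_kX_k\lesssim\|\omega\|Y_j^{1/2}.
\]
As $\tilde X_j^2\le2Y_j$, this proves \eqref{eq:drift}.

The operator $u\cdot\nabla$ is skew-symmetric, so
\[
2(u\cdot\nabla\omega,\chi_j(D)\omega)=([\chi_j(D),u\cdot\nabla]\omega,\omega).
\]
Incompressibility gives $\eta\cdot\hat u(\xi-\eta)=\xi\cdot\hat u(\xi-\eta)$. By symmetry in $\xi$ and $\eta$, it follows that
\[
|(u\cdot\nabla\omega,\chi_j(D)\omega)|\lesssim\iint_{|\eta|\le|\xi|}|\eta|\,\big(\chi_j(\xi)-\chi_j(\eta)\big)\,|\hat u(\xi-\eta)|\,|\hat\omega(\eta)|\,|\hat\omega(\xi)|\dd\eta\dd\xi .
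\]
The integrand vanishes unless $|\eta|\le2^j$ and $|\xi|>2^{j-1}$.

Consider first the region $|\xi|\le2^{j+1}$. There $|\eta|(\chi_j(\xi)-\chi_j(\eta))\le2|\xi-\eta|$, so the integrand is at most $2|\hat\omega(\xi-\eta)||\hat\omega(\eta)||\hat\omega(\xi)|$. All three frequencies have modulus at most $2^{j+2}$, and one of $\eta$ and $\xi-\eta$ has modulus larger than $2^{j-2}$. We estimate that factor and $\hat\omega(\xi)$ in $L^2$, and the remaining factor in $L^1$. By Young's inequality, this region contributes at most a constant times
\[
S_{j+2}\sum_{k=j-1}^{j+2}X_k^2\le4S_{j+2}Y_j .
\]
If instead $\xi\in A_k$ with $k\ge j+2$, then $\xi-\eta\in A_{k-1}\cup A_k\cup A_{k+1}$. This region contributes at most a constant times $2^{j-k}S_j\tilde X_kX_k$. Summing over $k$ completes the proof of \eqref{eq:flux}.
\end{proof}

We now prove the central estimate. It does not use \ref{A2}, and it does not depend on $n$ or $T$.

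\begin{proposition}\label{prop:H3}
There is an absolute constant $C_*>0$ with the following property. Let \ref{A1} hold, and suppose that $R\ge1$ and $J\in\mathbb N$ satisfy
\begin{equation}\label{eq:criterion}
\|u_0\|_{H^3}+\|f\|_{L^1(H^3)}\le R,\qquad \sum_{j=1}^J\gamma_j\ge C_*R^3 .
\end{equation}
Then the solutions of \eqref{eq:galerkin} satisfy
\begin{equation}\label{eq:H3}
\|u^n\|_{L^\infty(H^3)}\lesssim4^JR,\qquad
\|\omega^n\|_{L^2(H^2)}^2\lesssim\frac{16^J(J+1)}{\gamma_0}\,R^4 .
\end{equation}
\end{proposition}

\begin{proof}
We omit the index $n$. The second condition in \eqref{eq:criterion} implies $\mu((0,\infty))>0$, so $L>0$ everywhere. Put $\kappa=(C_*R^3)^{-1}$. The constant $C_*$ is fixed in Step~5, and none of the hidden constants depends on it. Every sum over shells that involves the solution is finite, because $\hat u$ has bounded support.

\smallskip
\noindent\emph{Step 1: The weight.}
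Let $a_0=1$. For $j=1,2,\dots$, set $a_j=a_{j-1}-\kappa\gamma_j$ as long as $\kappa\gamma_j\le a_{j-1}/4$. The numbers produced in this way are positive, while $\kappa\sum_{j=1}^J\gamma_j\ge1$. Hence there is a first index $N$, with $1\le N\le J$, such that
\begin{equation}\label{eq:stop}
a_{N-1}<4\kappa\gamma_N .
\end{equation}
For $j\ge N$, set $a_j=a_{j-1}/4$. Define
\[
w_j=a_j^{-2},\qquad W=I+\sum_{j\ge1}(w_j-w_{j-1})\chi_j(D).
\]
Then
\begin{equation}\label{eq:w}
w_{j-1}\le w_j\le16w_{j-1},\qquad 16^{j-N+1}\le w_j\le16^j .
\end{equation}
The symbol of $W$ equals $1$ on $A_0$, and it lies between $w_{j-1}$ and $w_j$ on $A_j$ for $j\ge1$. Consequently,
\begin{equation}\label{eq:Wsymbol}
16^{-N}|\xi|^4\le W(\xi)\le16(1+|\xi|^2)^2,\qquad \sum_jw_j\|P_jg\|^2\le16\|W^{1/2}g\|^2 .
\end{equation}

\smallskip
\noindent\emph{Step 2: The damping rates.}
For $j\ge0$, set
\[
b_j=1+\min\{j,N\},\qquad \lambda_j=2^j\sqrt{b_j},\qquad d_j=\Phi_{b_j}(\lambda_j).
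\]
Then $d_j=2^j\gamma_j$ for $j\le N$, and $0<d_j\le\lambda_j$ for all $j$ because $L\le M$. Lemma~\ref{lem:moduli} gives, for $j\le k$,
\begin{equation}\label{eq:d}
d_j\le\Phi_{b_j}(\lambda_k)\le\frac{b_k}{b_j}\,d_k\le(1+k-j)d_k,\qquad
d_{k+1}\le\Phi_{b_k}(\lambda_{k+1})\le8d_k .
\end{equation}
In particular, $d_j\ge d_N$ for $j\ge N$. From \eqref{eq:w} and \eqref{eq:d} we obtain $\sum_{j=0}^{k+1}2^{j-k}w_jd_j\le260\,w_kd_k$. Therefore
\begin{equation}\label{eq:schur}
\sum_{j\ge0}w_jd_jY_j\le260\sum_{j\ge0}w_jd_jX_j^2 .
\end{equation}

The weight has been chosen so that
\begin{equation}\label{eq:design}
(w_j-w_{j-1})\sum_{k=0}^{j+2}2^ka_k\le18\,\kappa\,w_jd_j\qquad\text{for all }j\ge1 .
\end{equation}
To see this, note that $2^ka_k\ge\frac32\,2^{k-1}a_{k-1}$ for $1\le k<N$, and $2^ka_k=\frac12\,2^{k-1}a_{k-1}$ for $k\ge N$. If $j<N$, the sum in \eqref{eq:design} is at most $9\cdot2^ja_j$, and
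\[
w_j-w_{j-1}=w_j\,\frac{a_{j-1}^2-a_j^2}{a_{j-1}^2}\le\frac{2\kappa\gamma_jw_j}{a_{j-1}} .
\]
This gives \eqref{eq:design}. If $j\ge N$, then by \eqref{eq:stop} the sum is at most
\[
4\cdot2^{N-1}a_{N-1}\le8\kappa d_N\le8\kappa d_j ,
\]
and \eqref{eq:design} follows from $w_j-w_{j-1}\le w_j$.

\smallskip
\noindent\emph{Step 3: The bootstrap hypothesis.}
By \eqref{eq:Wsymbol},
\begin{equation}\label{eq:data}
\|W^{1/2}\omega(0)\|+\|W^{1/2}h\|_{L^1(L^2)}\le4R .
\end{equation}
Let $t\in(0,T]$ be such that
\begin{equation}\label{eq:boot}
\|W^{1/2}\omega(s)\|\le16R\qquad\text{for }0\le s\le t .
\end{equation}
On $[0,t]$ we then have $\sum_jw_jX_j^2\le(64R)^2$, and so
\begin{equation}\label{eq:Xa}
X_j\le64Ra_j .
\end{equation}
By \eqref{eq:H1}, we also have $\|u\|_{H^1}\le R$. We apply the Cauchy--Schwarz inequality to the shells $k\le N$, and \eqref{eq:Xa} to the others:
\[
\|P_{\le j+2}u\|_{L^\infty}\lesssim\|u\|+\sum_{k=1}^{j+2}X_k\lesssim R+R\sqrt{\min\{j+2,N\}}+R\sum_{k>N}a_k\lesssim R\sqrt{b_j}.
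\]
Thus \eqref{eq:drift} becomes
\begin{equation}\label{eq:drift2}
\|P_j(u\cdot\nabla\omega)\|\lesssim R\lambda_jY_j^{1/2}\qquad\text{on }[0,t].
\end{equation}

Introduce the quantities
\begin{gather*}
\mathcal D=q_G(W^{1/2}\nabla\omega),\qquad Q_j=4^jq_G(P_j\omega),\qquad F_j=X_j(t)+\int_0^t\|P_jh\|\dd s,\\
Z_j=\int_0^tX_j^2\dd s,\qquad \mathcal Z=\sum_{j\ge0}w_jd_jZ_j .
\end{gather*}
By \eqref{eq:mult} and \eqref{eq:w}, we have $\sum_{j\ge1}w_jQ_j\le64\mathcal D$. By \eqref{eq:mult} and \eqref{eq:H1}, we have $Q_0\le q_G(\omega)\le R^2$. Using also \eqref{eq:Wsymbol}, \eqref{eq:data}, \eqref{eq:boot}, and Minkowski's inequality, we arrive at
\begin{equation}\label{eq:QF}
\sum_{j\ge0}w_j(Q_j+F_j^2)\lesssim R^2+\mathcal D .
\end{equation}

\smallskip
\noindent\emph{Step 4: Effective dissipation.}
We claim that
\begin{equation}\label{eq:Z}
\mathcal Z\lesssim R^2(R^2+\mathcal D).
\end{equation}
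Fix $0\le j\le n$, and write $v=P_j\omega$, $\lambda=\lambda_j$, and $z=e^{-\lambda\,\cdot}*v$. Then
\[
v_t=G*\Delta v+P_jh-P_j(u\cdot\nabla\omega),\qquad v=z_t+\lambda z,\qquad z(0)=0 .
\]
Integrating by parts in $Z_j=\int_0^t(v,z_t+\lambda z)\dd s$, we obtain
\begin{equation}\label{eq:obs}
\begin{aligned}
Z_j={}&(v(t),z(t))-\int_0^t(P_jh,z)\dd s\\
&+\lambda q_\lambda(v)+\int_0^t(G*\nabla v,\nabla z)\dd s+\int_0^t(P_j(u\cdot\nabla\omega),z)\dd s .
\end{aligned}
\end{equation}
By the Cauchy--Schwarz inequality, $\|z(s)\|^2\le Z_j/(2\lambda)$ on $[0,t]$. Since $d_j\le\lambda$, the first line on the right of \eqref{eq:obs} is at most
\[
F_j\Big(\frac{Z_j}{2\lambda}\Big)^{1/2}\le\frac{Z_j}2+\frac{F_j^2}{4d_j}.
\]
Next, we have $\lambda^2=4^jb_j$ and $1/d_j=(b_j+M(\lambda))/(\lambda L(\lambda))$, and \eqref{eq:mult} gives $q_G(\nabla v)\le Q_j$. Lemma~\ref{lem:coercive}, applied to $v$ and to $\nabla v$, yields
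\[
\lambda q_\lambda(v)\le\frac{b_jQ_j}{\lambda L(\lambda)}\le\frac{Q_j}{d_j},\qquad
\int_0^t(G*\nabla v,\nabla z)\dd s\le\frac{4M(\lambda)Q_j}{\lambda L(\lambda)}\le\frac{4Q_j}{d_j}.
\]
Finally, \eqref{eq:qr} gives $\lambda^2\int_0^t\|z\|^2\dd s\le\lambda q_\lambda(v)\le Q_j/d_j$. Hence, by \eqref{eq:drift2},
\[
\Big|\int_0^t(P_j(u\cdot\nabla\omega),z)\dd s\Big|\lesssim R\Big(\frac{Q_j}{d_j}\Big)^{1/2}\Big(\int_0^tY_j\dd s\Big)^{1/2}.
\]
Inserting these bounds into \eqref{eq:obs}, we find
\[
d_jZ_j\lesssim F_j^2+Q_j+R\,Q_j^{1/2}\Big(d_j\int_0^tY_j\dd s\Big)^{1/2}.
\]
For $j>n$ this is trivial. We multiply by $w_j$ and sum over $j$. The Cauchy--Schwarz inequality, \eqref{eq:schur}, and \eqref{eq:QF} lead to
\[
\mathcal Z\lesssim R^2+\mathcal D+R\,(R^2+\mathcal D)^{1/2}\mathcal Z^{1/2}.
\]
Since $\mathcal Z$ is finite and $R\ge1$, this implies \eqref{eq:Z}.

\smallskip
\noindent\emph{Step 5: Closing the estimate.}
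Recall that $(u\cdot\nabla\omega,\omega)=0$. By \eqref{eq:flux}, \eqref{eq:Xa}, \eqref{eq:design}, and \eqref{eq:schur}, we have on $[0,t]$
\[
|(u\cdot\nabla\omega,W\omega)|\lesssim\sum_{j\ge1}(w_j-w_{j-1})S_{j+2}Y_j\lesssim\kappa R\sum_{j\ge1}w_jd_jY_j\lesssim\kappa R\sum_{j\ge0}w_jd_jX_j^2 .
\]
We integrate this in time and use \eqref{eq:Z}. By \eqref{eq:data} and \eqref{eq:boot}, the first two terms on the right of \eqref{eq:weighted} add up to at most $64R^2$. Therefore
\[
\tfrac12\|W^{1/2}\omega(t)\|^2+\mathcal D\le64R^2+C_1\kappa R^3(R^2+\mathcal D)
\]
with an absolute constant $C_1$. We now choose $C_*=2C_1$, so that $C_1\kappa R^3=1/2$. Then
\begin{equation}\label{eq:improved}
\|W^{1/2}\omega(t)\|^2+\mathcal D\le129R^2<(12R)^2 .
\end{equation}
The function $\|W^{1/2}\omega(\cdot)\|$ is continuous and is at most $4R$ at time zero. By \eqref{eq:improved}, it can never reach $16R$. Hence \eqref{eq:boot} and \eqref{eq:improved} hold for every $t\le T$.

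By \eqref{eq:Wsymbol}, we get $\|\Delta\omega(t)\|\le12\cdot4^NR$. With $\|u\|\le R$ and $N\le J$, this is the first bound in \eqref{eq:H3}. For the second, \eqref{eq:Z} and \eqref{eq:improved} give $\mathcal Z\lesssim R^4$. It remains to note that $w_j\ge16^{j-J}$ by \eqref{eq:w}, and that $d_j\ge d_0/b_j\ge\gamma_0/(J+1)$ by \eqref{eq:d}.
\end{proof}

Under \ref{A2}, condition \eqref{eq:criterion} can be met for every $R$. This gives our main result.

\begin{theorem}[Global regularity with singular hereditary viscosity]\label{thm:main}
Let $\Omega$ be the plane or the two-dimensional torus, and let $G$ satisfy \ref{A1} and \ref{A2}. Let $m\ge3$ be an integer, and let
\[
u_0\in V^m,\qquad f\in L^1_{\mathrm{loc}}([0,\infty);V^m)
\]
be of arbitrary size. Then problem \eqref{eq:main} has a global solution
\[
u\in L^\infty_{\mathrm{loc}}([0,\infty);V^m)\cap C([0,\infty);V^s)\qquad\text{for all }0\le s<m .
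\]
It is the only weak solution on each interval $[0,T]$. If in addition $f\in L^1(0,\infty;V^3)$, then
\begin{equation}\label{eq:alltime}
\sup_{t\ge0}\|u(t)\|_{H^3}^2+\int_0^\infty\|\nabla u\|_{H^2}^2\dd t<\infty .
\end{equation}
\end{theorem}

\begin{proof}
Fix $T>0$ and set $R=1+\|u_0\|_{H^3}+\|f\|_{L^1(0,T;H^3)}$. By Lemma~\ref{lem:moduli}, there is a $J$ for which \eqref{eq:criterion} holds. By Proposition~\ref{prop:H3}, the sequence $(u^n)$ is bounded in $L^\infty(V^3)$. Hence $(\nabla u^n)$ is bounded in $L^\infty(L^\infty)$.

For smooth divergence-free $v$, the standard commutator estimate gives
\[
|(B(v),v)_{H^m}|\le C_m\|\nabla v\|_{L^\infty}\|v\|_{H^m}^2 ;
\]
see~\cite[Ch.~3]{MB}. We take the $H^m$ inner product of \eqref{eq:galerkin} with $u^n$ and use $q_G\ge0$ and \eqref{eq:gronwall}. This yields
\[
\|u^n\|_{L^\infty(H^m)}\le\big(\|u_0\|_{H^m}+\|f\|_{L^1(H^m)}\big)\exp\big(C_m\|\nabla u^n\|_{L^1(L^\infty)}\big).
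\]
Thus the weak solution from Proposition~\ref{prop:weak} belongs to $L^\infty(V^m)$ and inherits the bounds \eqref{eq:H3}. It is continuous in $V^s$ for $s<m$ by interpolation, and it is the only weak solution by Lemma~\ref{lem:stability}. The solutions for different $T$ therefore agree and define a global one. If $f\in L^1(0,\infty;V^3)$, then $R$ and $J$ can be chosen independently of $T$, which proves \eqref{eq:alltime}.
\end{proof}

In particular, suppose that $u_0\in V^m$ and $f\in C([0,\infty);V^m)$ for all $m$. Then the equation shows that $u\in C^1([0,\infty);V^m)$ for all $m$, so the solution is classical.

\begin{remark}[On the limits of the method]
The exponent $3/2$ in \eqref{eq:dini} comes from the factor $\sqrt{j+1}$ in \eqref{eq:gamma}, that is, from the failure of the embedding of $H^1$ into $L^\infty$. We do not know if \ref{A2} can be weakened to $G(0+)=\infty$. The proof also does not cover no-slip boundaries, where the cancellation \eqref{eq:cancel} is lost.
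\end{remark}

\section{Limiting behavior of flows with the Maxwell--Cattaneo law}\label{sec:limit}

We return to problem \eqref{eq:MCproblem}, with $u_0,y_0\in V^3$ independent of $\tau$. Since $0\le\rho_\tau\le1$, the source term $f=\rho_\tau y_0$ satisfies the first condition in \eqref{eq:criterion} with
\[
R=1+\|u_0\|_{H^3}+T\|y_0\|_{H^3}.
\]
By \eqref{eq:laplace}, the functions $M$ and $L$ that belong to $G_\tau$ are
\[
M_\tau(\sigma)=\frac{\nu\sigma}{1+(\tau\sigma)^\alpha},\qquad
L_\tau(\sigma)=\Big(1-\frac{\alpha(\tau\sigma)^\alpha}{1+(\tau\sigma)^\alpha}\Big)M_\tau(\sigma)\ge(1-\alpha)M_\tau(\sigma).
\]
Let $\alpha<1$ and $\bar\tau>0$. There is a $j_0$ such that $M_\tau(\sigma_j)\ge M_{\bar\tau}(\sigma_j)\ge j+1$ for all $j\ge j_0$ and $\tau\le\bar\tau$. For these $j$ we have $\gamma_j\ge\frac12(1-\alpha)\sqrt{j+1}$. The index $J$ in \eqref{eq:criterion} can thus be chosen independently of $\tau\in(0,\bar\tau]$, and the solutions $u^\tau$ are uniformly bounded in $L^\infty(V^3)$.

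Let $u$ be the solution of the Navier--Stokes equations
\begin{equation}\label{eq:NS}
u_t+B(u)=\nu\Delta u,\qquad u(0)=u_0 .
\end{equation}
By the classical two-dimensional theory, $u\in C([0,T];V^3)\cap L^2(V^4)$ for every $T$; see~\cite[Ch.~3]{MB}. The equation then gives $u_t\in L^2(V^2)$. Using $G_\tau=-\nu\rho_\tau'$ and integrating by parts, we find
\[
\nu\Delta u=G_\tau*\Delta u+g_\tau,\qquad g_\tau=\nu\rho_\tau\Delta u_0+\nu\rho_\tau*\Delta u_t .
\]
So $u$ solves \eqref{eq:main} with the kernel $G_\tau$ and the source term $g_\tau$. Evaluating \eqref{eq:laplace} at $\sigma=1/T$ shows that $\|\rho_\tau\|_{L^1(0,T)}\le e\,\tau^\alpha T^{1-\alpha}$. Lemma~\ref{lem:stability} now gives
\begin{equation}\label{eq:rate}
\|u^\tau-u\|_{L^\infty(L^2)}\le e\,\tau^\alpha T^{1-\alpha}\Big(\|y_0-\nu\Delta u_0\|+\nu\|\Delta u_t\|_{L^1(L^2)}\Big)\exp\big(\|\nabla u\|_{L^1(L^\infty)}\big).
\end{equation}
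Interpolating with the uniform $H^3$ bound, we obtain the following result.

\begin{theorem}[Global solvability and Newtonian limit with the fractional Maxwell--Cattaneo law]\label{thm:limit}
Let $0<\alpha<1$, $\nu>0$, and $u_0,y_0\in V^3$. For every $\tau>0$, problem \eqref{eq:MCproblem} has a unique global solution $u^\tau\in L^\infty_{\mathrm{loc}}([0,\infty);V^3)$. Given $T,\bar\tau>0$, there is a constant $C$, independent of $\tau$, such that
\[
\|u^\tau-u\|_{L^\infty(0,T;H^s)}\le C\,\tau^{\alpha(1-s/3)}\qquad\text{for }0\le s\le3,\quad 0<\tau\le\bar\tau ,
\]
where $u$ solves \eqref{eq:NS}.
\end{theorem}

\begin{remark}[The hyperbolic Navier--Stokes equations]
Let $\alpha=1$. The derivation of \eqref{eq:rate} uses only that $u^\tau$ is a weak solution. It therefore applies, for every $\tau>0$, to the solutions from Proposition~\ref{prop:weak}\textup{(ii)} with $u_0\in V^3$.

Moreover, as $\tau\searrow0$, each $\gamma_j$ tends to $\sqrt{j+1}\,\nu\sigma_j/(j+1+\nu\sigma_j)$, and these limits are not summable. Since $\|\rho_\tau\|_{L^1(0,\infty)}=\tau$, Proposition~\ref{prop:H3} gives a global $V^3$ solution for given $u_0,y_0\in V^3$ once $\tau$ is small enough. This last statement is of the type already known from~\cite{CHR,S}. Whether these solutions remain regular for all data at a fixed $\tau$ is not decided here.
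\end{remark}

\appendix
\section{Solvability of the truncated problem}\label{app}

On the Hilbert space $V_n=P_{\le n}V^0$, the operator $\Delta$ is bounded and $P_{\le n}B$ is a bounded bilinear map. Put $\varrho=\|u_0\|+\|f\|_{L^1(L^2)}$. Let $\vartheta$ be a compactly supported Lipschitz function that equals $1$ on $[0,\varrho]$. Then $\tilde B(v)=\vartheta(\|v\|)P_{\le n}B(v)$ is globally Lipschitz on $V_n$, and $(\tilde B(v),v)=0$. Consider the Volterra equation
\[
v(t)=P_{\le n}u_0+\int_0^t\Big\{(1*G)(t-s)\,\Delta v(s)-\tilde B(v(s))+P_{\le n}f(s)\Big\}\dd s .
\]
The function $1*G$ is bounded on $[0,T]$. For large $\Lambda$, the right side is therefore a contraction on $C([0,T];V_n)$ with the norm $\sup_te^{-\Lambda t}\|v(t)\|$. Its fixed point belongs to $W^{1,1}(0,T;V_n)$ and solves \eqref{eq:galerkin} with $\tilde B$ in place of $P_{\le n}B$.

This solution satisfies \eqref{eq:energy}, so $\|v(t)\|\le\varrho$ by \eqref{eq:gronwall}. The cutoff is thus inactive, and $v$ solves \eqref{eq:galerkin}. Conversely, every solution of \eqref{eq:galerkin} obeys the same bound and hence solves the Volterra equation. This proves uniqueness.

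\begin{thebibliography}{99}

\bibitem{A}
{\sc B.~de Andrade}, {\em The Navier--Stokes equations with dual-scale hereditary viscosity: supercritical norm inflation and global well-posedness in critical spaces}, arXiv:2607.25009, (2026).

\bibitem{AS}
{\sc B.~de Andrade and M.~G. de Santana}, {\em Abstract integrodifferential equations and applications}, arXiv:2602.08691, (2026).

\bibitem{ASV}
{\sc B.~de Andrade, C.~Silva, and A.~Viana}, {\em $L^q$-solvability for an equation of viscoelasticity in power type materials}, Z. Angew. Math. Phys., 72 (2021).

\bibitem{BMR}
{\sc D.~Barbato, F.~Morandin, and M.~Romito}, {\em Global regularity for a slightly supercritical hyperdissipative Navier--Stokes system}, Anal. PDE, 7 (2014), pp.~2009--2027.

\bibitem{BS}
{\sc V.~Barbu and S.~S. Sritharan}, {\em Navier--Stokes equation with hereditary viscosity}, Z. Angew. Math. Phys., 54 (2003), pp.~449--461.

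\bibitem{CHR}
{\sc O.~Coulaud, I.~Hachicha, and G.~Raugel}, {\em Hyperbolic quasilinear Navier--Stokes equations in $\mathbb R^2$}, J. Dynam. Differential Equations, 34 (2022), pp.~2749--2785.

\bibitem{DGPT}
{\sc F.~Di Plinio, A.~Giorgini, V.~Pata, and R.~Temam}, {\em Navier--Stokes--Voigt equations with memory in 3D lacking instantaneous kinematic viscosity}, J. Nonlinear Sci., 28 (2018), pp.~653--686.

\bibitem{GGP}
{\sc S.~Gatti, C.~Giorgi, and V.~Pata}, {\em Navier--Stokes limit of Jeffreys type flows}, Phys. D, 203 (2005), pp.~55--79.

\bibitem{GLS}
{\sc G.~Gripenberg, S.-O. Londen, and O.~Staffans}, {\em Volterra Integral and Functional Equations}, Cambridge University Press, 1990.

\bibitem{MB}
{\sc A.~J. Majda and A.~L. Bertozzi}, {\em Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{N}
{\sc V.~Nikoli\'c}, {\em Nonlinear acoustic equations of fractional higher order at the singular limit}, arXiv preprint, (2023).

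\bibitem{Pod}
{\sc I.~Podlubny}, {\em Fractional Differential Equations}, Academic Press, 1999.

\bibitem{Pol}
{\sc H.~Pollard}, {\em The completely monotonic character of the Mittag-Leffler function $E_a(-x)$}, Bull. Amer. Math. Soc., 54 (1948), pp.~1115--1116.

\bibitem{RS1}
{\sc R.~Racke and J.~Saal}, {\em Hyperbolic Navier--Stokes equations I: Local well-posedness}, Evol. Equ. Control Theory, 1 (2012), pp.~195--215.

\bibitem{RS2}
{\sc R.~Racke and J.~Saal}, {\em Hyperbolic Navier--Stokes equations II: Global existence of small solutions}, Evol. Equ. Control Theory, 1 (2012), pp.~217--234.

\bibitem{RHN}
{\sc M.~Renardy, W.~J. Hrusa, and J.~A. Nohel}, {\em Mathematical Problems in Viscoelasticity}, Longman, 1987.

\bibitem{S}
{\sc A.~Sch\"owe}, {\em Global strong solution for large data to the hyperbolic Navier--Stokes equation}, arXiv:1409.7797, (2014).

\bibitem{T}
{\sc T.~Tao}, {\em Global regularity for a logarithmically supercritical hyperdissipative Navier--Stokes equation}, Anal. PDE, 2 (2009), pp.~361--366.

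\end{thebibliography}
\end{document}
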